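\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Spin}{\mathrm{Spin}}

\title{From Yang's Quantized Space-Time to Singletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Yang's quantized space-time supplies the unified ultraviolet--infrared cutoff proposed by Tanaka. In $D=d+1\ge4$ dimensions we count the states in a ball of radius $L$, for every unitary representation. For Yang's original algebra their number is zero or infinite. For an irreducible representation of the modified algebra $SO(D,2)$ it is eventually infinite, or grows as $L^d$, $L^{d+1}$ or $L^{2d-1}$. The volume law, the area law at fixed energy, and the equivalence of radius and energy cutoffs each hold precisely for the singletons. Even there, the fluctuations of a bilocal field with a positive second-order kinetic term diverge when the cutoff is removed.
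\end{abstract}

\section{Introduction}

The hope that a structure of space-time at short distances might remove the divergences of field theory has a long history. The steps that concern us are these:
\begin{quote}
Snyder, Yang: Quantized Space-time (1947) \cite{SY}\\
Yukawa: Bilocal Fields (1950) \cite{Yukawa}\\
Dirac: Singleton Representations (1963) \cite{Dirac}\\
Susskind--Witten: UV/IR Connection (1998) \cite{SW}\\
Tanaka: Yang's Algebra as a Unified Cutoff (2003) \cite{T1,T2}\\
Tanaka: Kinematical Holographic Relation (2007--) \cite{T3,T4}\\
Sperling--Steinacker: Covariant Cosmological Quantum Space-time (2019) \cite{SS}
\end{quote}

In \cite{T1,T2} Tanaka proposed that the discrete spectra of Yang's algebra (YST), or of its modified version (MYST), might regularize ultraviolet and infrared divergences together. He left the mechanism open. The most quantitative later form of the proposal is his kinematical holographic relation \cite{T3,T4}. It assigns to a $d$-dimensional ball of radius $L$ a finite number of spatial degrees of freedom, proportional to the boundary area:
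\begin{equation}
n_{\rm dof}=\dim\rho_{[L/\lambda]}\sim\frac{2}{(d-1)!}\,(L/\lambda)^{d-1}. \label{KHR}
\end{equation}
Here $\lambda$ is the short-distance scale and $\rho_l$ is the space of spherical harmonics of degree $l$ on $S^d$. This one multiplet is selected because on it every coordinate has its spectrum in $[-L,L]$.

We count \emph{all} states that meet this condition, in an arbitrary unitary representation. Lorentz covariance forces at least a volume law, with a quantized coefficient (Theorem 1), and YST never gives a finite nonzero count (Theorem 2). Our main result is that the proposed unified cutoff exists for exactly one family of irreducible representations, the singletons of MYST (Theorem 3). For them \eqref{KHR} reappears as a count at fixed energy. We then find all possible growth exponents (Theorem 4) and examine the divergence problem (Theorem 5).

Several earlier works are close to ours. The spectrum of the squared radius in Snyder space was studied in \cite{RZ}. Sperling and Steinacker \cite{SS} obtain finitely many degrees of freedom per volume from singletons of $SO(4,2)$, with coordinates built on a time-like extra direction. Angelopoulos and Laoues \cite{AL} characterized singletons, among lowest weight representations, by their multiplicity-free restriction to $SO(D)$. Theorem 3 assumes neither a lowest weight nor multiplicity one. Kobayashi \cite{Kob} gave a general criterion for finite multiplicities under a compact subgroup, and section 3.4 follows his use of associated varieties.

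\section{Snyder--Yang's Quantized Space-time (1947) and Bounded Regions}

\subsection{The Algebra and Its Representations}

Throughout, $D=d+1\ge4$. The indices $A,B,\dots$ run over $0,1,\dots,d,a,b$. The metric $\eta$ is diagonal, with $\eta_{00}=-1$ and $\eta_{ii}=\eta_{aa}=1$. One has $\eta_{bb}=+1$ for YST, that is $SO(D+1,1)$, and $\eta_{bb}=-1$ for MYST, that is $SO(D,2)$. Let $e_A$ be the basis vectors, let $\Sigma_{AB}$ be the Hermitian generators, and put $\Sigma(x,y)=x^Ay^B\Sigma_{AB}$. The commutation relations are
\begin{equation}
[\Sigma(x,y),\Sigma(p,q)]=\Sigma(\delta p,q)+\Sigma(p,\delta q),\qquad
\delta p=i\{(x\cdot p)\,y-(y\cdot p)\,x\}. \label{CR}
\end{equation}
Position, momentum and angular momentum are
\begin{equation}
X_\mu=\lambda\Sigma_{\mu a},\qquad P_\mu=\Sigma_{\mu b}/R,\qquad M_{\mu\nu}=\Sigma_{\mu\nu}\qquad(\mu,\nu=0,\dots,d).
\end{equation}
The operators $X_\mu,M_{\mu\nu}$ span Snyder's algebra $SO(D,1)$. The spatial ones, $X_i$ and $M_{ij}$, generate a compact group $\Spin(D)$, whose vector indices $u,v$ run over $1,\dots,d,a$. We also write $d+1$ for $a$. The energy $H=RP_0=\Sigma_{0b}$ commutes with $\Spin(D)$.

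A \emph{representation} will mean a continuous unitary representation of the simply connected group $G$ on a separable Hilbert space $\Hs\ne0$, with no nonzero invariant vector. We use the Mautner phenomenon \cite{Moore}: in a unitary representation of a connected simple Lie group, a vector fixed by a one-parameter subgroup with unbounded adjoint action is fixed by the whole group.

An irreducible representation of $\Spin(D)$ will be called a \emph{multiplet}. We write its highest weight as $(l,\tau)$. The first entry $l$, the \emph{level}, is the largest eigenvalue of $\Sigma_{12}$. The remaining entries $\tau=(\tau_2,\dots)$ form a highest weight of $\Spin(d-1)$. Let $\hat l$ be the operator equal to $l$ on each multiplet of level $l$.

We need two standard facts \cite{GW}. First, for fixed $\tau$,
\begin{equation}
\dim(l,\tau)=\frac{2\,l^{d-1}}{(d-1)!}\,\dim\tau\;\bigl(1+O(1/l)\bigr). \label{Weyl}
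\end{equation}
Indeed, in Weyl's formula the positive roots not involving the first entry give $\dim\tau$. The other $d-1$ give a polynomial in $l$ whose leading term is independent of $\tau$ and can be read off from $\rho_l=(l,0)$.

Second, write the highest weights of the rotation group $\Spin(d)$ similarly as $(j,\nu)$, where $\nu$ is empty and $\dim\nu=1$ if $d=3$. Branching is multiplicity-free, and $(l,\tau)$ contains $(j,\nu)$ exactly when
\begin{equation}
l-j\in\{0,1,2,\dots\},\qquad j\ge|\tau_2|,\qquad \nu\ \text{occurs in}\ \tau. \label{branch}
\end{equation}
Given the first condition, the last two say that $\tau$ occurs in $(j,\nu)$.

\subsection{The Ball of Radius $L$}

Since the $X_i$ do not commute, a ball has two natural definitions. The first is the condition behind \eqref{KHR}. Let $B_L$ be the space of states whose spectral measure for $\xi\cdot X$ is supported in $[-L,L]$, for every unit vector $\xi\in\mathbb R^d$. The second uses the spectral subspace of the squared radius. We put
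\begin{equation}
n(L)=\dim B_L,\qquad \tilde n(L)=\dim\{X_1^2+\dots+X_d^2\le L^2\}.
\end{equation}

\begin{lemma}
$B_L$ is the spectral subspace $\{\lambda\hat l\le L\}$.
\end{lemma}

\begin{proof}
Each $\xi\cdot X/\lambda$ is conjugate to $\Sigma_{12}$ under $\Spin(D)$. Hence every multiplet with $\lambda l\le L$ lies in $B_L$.

Now take a multiplet $W$ with $\lambda l>L$, and let $T\subset W$ be the eigenspace $\Sigma_{1a}=l$. It is preserved by the subalgebra $\mathfrak q\subset\mathfrak{so}(D)_{\mathbb C}$ on which $\mathrm{ad}\,\Sigma_{1a}$ has nonnegative eigenvalues. This subalgebra contains $\Sigma_{1a}$ and, for each $k=2,\dots,d$, one of $\Sigma_{ka}\pm i\Sigma_{k1}$. Therefore $\mathfrak{so}(D)_{\mathbb C}=\mathfrak{so}(d)_{\mathbb C}+\mathfrak q$.

By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $W$ is spanned by the spatial rotations of $T$. Each rotated copy consists of eigenvectors of some $\xi\cdot X$ with eigenvalue $\lambda l>L$. So $W$ is orthogonal to $B_L$.
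\end{proof}

\subsection{Lorentz Boosts and Rays of Multiplets}

Put $z=e_1+ie_2$ and consider the combination of Lorentz boosts
\begin{equation}
Z=\Sigma(z,e_0)=M_{10}+iM_{20}.
\end{equation}
From \eqref{CR}, $[\Sigma_{12},Z]=Z$ and $[Z^\dagger,Z]=2\Sigma_{12}$. The next lemma is an elementary form of Vogan's pencils of $K$-types \cite{Vogan}.

\begin{lemma}
In any representation of Snyder's algebra, YST or MYST, $Z$ maps smooth highest weight vectors of weight $(l,\tau)$ injectively to those of weight $(l+1,\tau)$.
\end{lemma}

\begin{proof}
The vector $z$ is the highest weight vector of $\mathbb C^D$. Hence $Z$ has weight $(1,0)$ and commutes with the raising operators of $\Spin(D)$. For a highest weight vector $f$ of level $l$,
\[
\|Zf\|^2=\|Z^\dagger f\|^2+2l\|f\|^2 ,
\]
which gives injectivity when $l>0$. If $l=0$, then $f$ is $\Spin(D)$-invariant, and rotating the equation $Zf=0$ gives $\Sigma_{u0}f=0$ for every $u$. By the Mautner phenomenon $f$ is invariant, so $f=0$.
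\end{proof}

Smooth vectors are dense in each space of highest weight vectors. The multiplicity $c(l,\tau)$ of $(l,\tau)$ is therefore nondecreasing under $l\to l+1$. So $\Hs$, as a representation of $\Spin(D)$, is a direct sum of \emph{rays} $(l_0,\tau)\oplus(l_0+1,\tau)\oplus\cdots$. We define its \emph{index} by
\begin{equation}
m=\sum_{\rm rays}\dim\tau=\sum_\tau\dim\tau\,\lim_{l\to\infty}c(l,\tau)\ \in\{1,2,\dots,\infty\}.
\end{equation}

\subsection{Volume Law}

\begin{theorem}
For every representation of Snyder's algebra, YST or MYST,
\begin{equation}
\lim_{L\to\infty}\frac{n(L)}{(L/\lambda)^d}=\frac{2m}{d!},\qquad
\lim_{L\to\infty}\frac{\tilde n(L)}{(L/\lambda)^{2d-2}}=\frac{2m}{(d-1)!}\,(1-2^{1-d})\,\zeta(d-1). \label{vol}
\end{equation}
In particular, neither count ever obeys an area law.
\end{theorem}

\begin{proof}
It suffices to treat one ray, with $m=\dim\tau$. For finite $m$ there are finitely many rays, and for $m=\infty$ finite families of rays give arbitrarily large lower bounds. The first limit follows from Lemma 1 by summing \eqref{Weyl}.

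For the second, note that $\sum_iX_i^2/\lambda^2$ is the difference of the quadratic Casimir operators of $\Spin(D)$ and $\Spin(d)$. On $(j,\nu)\subset(l,\tau)$, with $k=l-j$, it equals
\[
l(l+d-1)-j(j+d-2)+\beta=(2k+1)j+k(k+d-1)+\beta .
\]
Here $\beta$ depends only on $\tau$ and $\nu$, and by \eqref{branch} only finitely many $\nu$ occur. Put $t=(L/\lambda)^2$. For fixed $k$ and $\nu$, the $\Spin(d)$ version of \eqref{Weyl} shows that the number of states with eigenvalue at most $t$ is asymptotic to
\[
\frac{2\dim\nu}{(d-1)!}\Bigl(\frac{t}{2k+1}\Bigr)^{d-1}.
\]
Only $k=O(\sqrt t)$ contributes, so for large $t$ this number is at most $C\,(t/(2k+1))^{d-1}$, uniformly in $k$. As $d-1\ge2$, we may sum over $k$ by dominated convergence. Finally, $\sum_\nu\dim\nu=\dim\tau$ and $\sum_{k\ge0}(2k+1)^{1-d}=(1-2^{1-d})\zeta(d-1)$.
\end{proof}

\section{Yang's Algebra and Its Modified Version (2003)}

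The count $n(L)$ includes states of all energies, and one may suspect that this hides an area law. Since $P_0$ commutes with the $X_i$, we can test this with the count $n(L;E)$ at fixed energy $H=E$.

\subsection{The Original Algebra YST}

\begin{theorem}
Every representation of YST has the form
\begin{equation}
\Hs=L^2(\mathbb R,dE)\otimes\Hs_\sigma,\qquad \Hs_\sigma=\mathrm{Ind}_{\Spin(d)}^{\Spin(D)}\sigma ,
\end{equation}
for some nonzero unitary representation $\sigma$ of $\Spin(d)$. Here $H$ is multiplication by $E$, and $X_i,M_{ij}$ act on the second factor. Hence $n(L)$ and $\tilde n(L)$ take only the values $0$ and $\infty$. The count $n(L;E)$, defined as the count in $\Hs_\sigma$, obeys the first formula of \eqref{vol} with $m=\dim\sigma$.
\end{theorem}

\begin{proof}
By \eqref{CR}, the operators $Y_u=\Sigma(e_u,e_0+e_b)$ commute, form a vector under $\Spin(D)$, and satisfy $[H,Y_u]=-iY_u$. They generate the normal factor of a subgroup $(\Spin(D)\times\mathbb R)\ltimes\mathbb R^D$. By the Mautner phenomenon their joint spectral measure vanishes at the origin. It is thus concentrated on the single orbit $\mathbb R^D\setminus\{0\}$ of $\Spin(D)\times\mathbb R$, whose stabilizer is $\Spin(d)$.

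By Mackey's imprimitivity theorem \cite{Mackey}, $\Hs$ is then induced, as a representation of $\Spin(D)\times\mathbb R$, from a representation $\sigma$ of this stabilizer. A Fourier transformation on $\mathbb R$ gives the stated form.

By Frobenius reciprocity and \eqref{branch}, each constituent $(j,\nu)$ of $\sigma$ contributes to $\Hs_\sigma$ one ray, starting at $l_0=j$, for each $\tau$ that it contains. The index of $\Hs_\sigma$ is therefore $\dim\sigma$, and the proof of Theorem 1 applies.
\end{proof}

\subsection{The Modified Algebra MYST and Singletons}

For an irreducible representation let $V$ be the space of $K$-finite vectors, where $K=\Spin(D+1)$ for YST and $K=\Spin(D)\times\mathbb R$ for MYST. By Harish-Chandra's theorems \cite{HC}, $V$ is a dense, algebraically irreducible module over the complexified Lie algebra $\mathfrak g$, and every $K$-type has finite multiplicity.

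In MYST the operator $e^{2\pi iH}$ is central, so $H$ has discrete spectrum. Here $n(L;E)$ is the dimension of the eigenspace $H=E$ in $B_L$. Put $w=e_0-ie_b$, $A^+_u=\Sigma(e_u,w)$ and $A_u^-=\Sigma(e_u,\bar w)$. Then \eqref{CR} gives
\begin{equation}
[H,A_u^\pm]=\pm A_u^\pm,\qquad [A_u^\pm,A_v^\pm]=0,\qquad [A_u^-,A_v^+]=2\delta_{uv}H-2i\Sigma_{uv}. \label{AA}
\end{equation}
Define
\begin{equation}
Z^\pm=A_1^\pm+iA_2^\pm,\qquad Q^\pm=\sum_u(A_u^\pm)^2 .
\end{equation}
All four operators map highest weight vectors of $\Spin(D)$ to highest weight vectors or to zero. The operators $Z^\pm$ raise $l$ by one and change $H$ by $\pm1$. They commute, and $Z^++Z^-=2Z$. The operators $Q^\pm$ commute with $\Spin(D)$ and change $H$ by $\pm2$.

A \emph{singleton} is an irreducible representation with a lowest energy multiplet on which $H=l+(d-1)/2$, or the negative-energy conjugate of such a representation. Singletons are classified \cite{AL,Siegel}. They are labelled by a spin $s$, with $s\in\{0,\frac12\}$ for odd $D$ and $s\in\{0,\frac12,1,\dots\}$ for even $D$. For even $D$ and $s>0$ there is also a chirality sign. The eigenspaces of $H$ are the single multiplets $(l,s,\dots,\pm s)$, $l=s,s+1,\dots$, and
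\begin{equation}
R\,|P_0|=\hat l+\frac{d-1}{2}. \label{single}
\end{equation}
A singleton is thus one ray. Its index is $1$ for $s=0$, and also for every $s$ if $D=4$. So the smallest constants allowed by Theorem 1 are attained.

\subsection{UV/IR Connection and Holographic Relation}

A unified cutoff should mean at least that bounding the radius bounds the energy, and conversely. This weak requirement already fixes the representation.

\begin{theorem}
For an irreducible representation of YST or MYST the following are equivalent.
\begin{itemize}
\item[\rm(a)] The algebra is MYST and the representation is a singleton.
\item[\rm(b)] Every $B_L$ lies in some spectral subspace $\{|P_0|\le\Lambda\}$, and every such subspace lies in some $B_L$.
\item[\rm(c)] $n(L)=O(L^d)$.
\item[\rm(d)] $\sup_E n(L;E)=O(L^{d-1})$.
\end{itemize}
In every other irreducible representation there is $c>0$ such that, for all large $L$,
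\begin{equation}
n(L)\ge c\,(L/\lambda)^{d+1},\qquad \sup_En(L;E)\ge c\,(L/\lambda)^{d}. \label{gap}
\end{equation}
\end{theorem}

\begin{proof}
Lemma 1, \eqref{Weyl} and \eqref{single} show that (a) implies (b), (c) and (d). By Theorem 2, YST violates (b) and satisfies \eqref{gap}. It remains to show the same for a representation of MYST that is not a singleton.

We use a standard dichotomy (cf.\ \cite{Fernando}). Let $x$ be one of $Z^\pm,Q^\pm$. A product of three operators $\mathrm{ad}A_u^+$, or of three operators $\mathrm{ad}A^-_u$, annihilates $\mathfrak g$. Hence $(\mathrm{ad}\,x)^3y=0$ for $y\in\mathfrak g$, and
\[
x^ky=\sum_{j=0}^2\binom kj\bigl((\mathrm{ad}\,x)^jy\bigr)\,x^{k-j}\qquad(k\ge2).
\]
The vectors killed by some power of $x$ therefore form a submodule. So $x$ is either injective or locally nilpotent on $V$.

The $\Spin(D)$-conjugates of $Z^\pm$ span the $A_u^\pm$ and commute with one another. Thus, if $Z^\pm$ is locally nilpotent, so are all the $A_u^\pm$ and $Q^\pm$. Also, $Z^+$ and $Z^-$ cannot both be locally nilpotent, since $Z$ would then be so too, contrary to Lemma 2.

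There are three cases. The reflection $e_b\to-e_b$ exchanges the signs $\pm$, so we may choose one of them where convenient. Let $f\in V$ be a highest weight vector, of weight $(l_0,\tau)$ and energy $E_0$.

\medskip\noindent
(i) \underline{$Q^+$ or $Q^-$ is injective}

\smallskip
Suppose $Q^+$ is injective. Then every multiplet recurs at arbitrarily high energies. Each nonzero $B_L$ is infinite-dimensional, and (b) fails. Moreover $Z^+$ is injective. The vectors
\[
(Q^+)^{k-j}(Z^+)^{2j}f,\qquad j=0,\dots,k,
\]
are nonzero, have the common energy $E_0+2k$, and have highest weights $(l_0+2j,\tau)$. Take $k=[(L/\lambda-l_0)/2]$ and sum \eqref{Weyl} over $j$. This gives \eqref{gap}.

\medskip\noindent
(ii) \underline{$Q^\pm$ are locally nilpotent and $Z^\pm$ are both injective}

\smallskip
The vectors $(Z^+)^p(Z^-)^qf$ are nonzero, with highest weights $(l_0+p+q,\tau)$ and energies $E_0+p-q$. Hence $(l_0+k,\tau)$ occurs at least $k+1$ times, which gives the first bound in \eqref{gap}. The vectors with $p=q$ give the second bound. They have fixed energy and unbounded level, so (b) fails.

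\medskip\noindent
(iii) \underline{$Q^\pm$ and one of $Z^\pm$ are locally nilpotent}

\smallskip
Suppose $Z^-$ is locally nilpotent, so that $Z^+$ is injective. The commuting, locally nilpotent operators $A_u^-$ have a nonzero common kernel, which is $K$-invariant. Choose an irreducible $K$-submodule $V_0$ in it. By the PBW theorem $V=\mathbb C[A^+]V_0$, so $V_0$ has the lowest energy. Some power $(Q^+)^j$ kills the finite-dimensional space $V_0$. It commutes with the $A^+_u$, so it kills all of $V$.

We claim that $Q^+$ itself vanishes. Following Siegel's covariant form of the massless condition \cite{Siegel}, put
\[
Q(y)=\eta^{AB}\,\Sigma(y,e_A)\,\Sigma(y,e_B).
\]
Then $Q^+=Q(w)$, because the terms $A=B=0$ and $A=B=b$ are $H^2$ and $-H^2$. The annihilator of $V$ is a two-sided ideal of the enveloping algebra, and so is invariant under the adjoint action of $SO(D+2,\mathbb C)$. This group is transitive on nonzero null vectors, and $w$ is null. Hence $Q(y)^j=0$ on $V$ for a real null vector $y\neq0$. But this $Q(y)$ is symmetric, and a nilpotent symmetric operator is zero. Transforming back, we get $Q^+=0$.

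Finally, \eqref{AA} and $\sum_u[\Sigma(z,e_u),A_u^+]=-i(D-1)Z^+$ give
\begin{equation}
[Z^-,Q^+]=4Z^+\Bigl(H-\frac{d-1}{2}\Bigr)-4i\sum_uA_u^+\,\Sigma(z,e_u). \label{ZQ}
\end{equation}
Take for $f$ the highest weight vector of $V_0$. For $u\ne1,2$ the operator $\Sigma(z,e_u)$ raises $\Sigma_{12}$ and so kills $f$. Also $\Sigma(z,e_1)=-i\Sigma_{12}$ and $\Sigma(z,e_2)=\Sigma_{12}$. Thus \eqref{ZQ} becomes
\[
0=4\Bigl(E_0-\frac{d-1}{2}-l_0\Bigr)Z^+f .
\]
Since $Z^+f\ne0$, the representation is a singleton.
\end{proof}

The statement about the volume law extends to reducible representations. The index is additive, and is at least $1$ on every nonzero subrepresentation. A representation of finite index is therefore a finite sum of irreducible ones. Hence \emph{a representation of YST or MYST has $n(L)=O(L^d)$ if and only if it is a finite direct sum of singletons of MYST.}

\subsection{Three Growth Exponents}

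Singletons are not the only representations with finite counts. We write $\asymp$ for bounds in both directions, up to positive constants, for large arguments.

\begin{theorem}
In an irreducible representation of MYST, either $n(L)\in\{0,\infty\}$ for all $L$, or $n(L)$ is always finite and
\begin{equation}
n(L)\asymp L^\gamma,\qquad \gamma\in\{d,\ d+1,\ 2d-1\}.
\end{equation}
Each of these exponents occurs.
\end{theorem}

\begin{proof}
Case (i) above gives the first alternative. Otherwise choose an irreducible $K$-submodule $V_0\subset V$, of level $l_0$, and $j\ge1$ with $(Q^\pm)^jV_0=0$. Let $V_k$ be spanned by products of at most $k$ generators applied to $V_0$. Each $V_k$ is $K$-invariant. So $\mathrm{gr}V=\bigoplus_kV_k/V_{k-1}$ is generated by $V_0$ over the polynomial ring $S=\mathbb C[x_u,y_u]$, where $x_u$ and $y_u$ are the symbols of $A_u^+$ and $A_u^-$.

The polynomials $(x^2)^j$ and $(y^2)^j$ annihilate $\mathrm{gr}V$. So does $x\cdot y$. Indeed, $\frac12\sum_u\{A_u^+,A_u^-\}$ is the difference of the quadratic Casimir operators of $K$ and $G$, and hence preserves $V_0$. The support of $\mathrm{gr}V$ is thus a closed subset of
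\[
\{(x,y)\in\mathbb C^D\times\mathbb C^D:\ x^2=y^2=x\cdot y=0\}.
\]
It is invariant under $SO(D,\mathbb C)$ and under $(x,y)\to(tx,y/t)$.

By Witt's theorem this set has finitely many orbits. Apart from the origin they are as follows. The pairs with one vector zero form two orbits of dimension $d$. The nonzero proportional pairs form one orbit of dimension $d+1$. The independent pairs form one or two orbits of dimension $(D-1)+(D-2)=2d-1$. By the Hilbert--Serre theorem $\dim V_k\asymp k^\gamma$, where $\gamma$ is the dimension of the support. As $V$ is infinite-dimensional, $\gamma$ is one of the three listed numbers.

We now compare $V_k$ with the balls. One generator raises the level by at most one, so $V_k\subset B_{\lambda(l_0+k)}$.

Conversely, the degree $k$ part of $S/(x^2,y^2,x\cdot y)$ consists of traceless tensors of rank $k$ whose Young diagrams have at most two rows \cite{GW}. Their levels are at least $k/2$. The ring $S/((x^2)^j,(y^2)^j,x\cdot y)$ has a finite filtration whose factors are quotients of the previous ring, shifted in degree by less than $4j$. Tensoring with $V_0$ lowers a level by at most $l_0$. Thus all levels in $V_k/V_{k-1}$ are at least $k/2-2j-l_0$. It follows that $B_L\subset V_k$ once $k\ge2(L/\lambda+2j+l_0)$. This proves that $n(L)$ is finite and $n(L)\asymp L^\gamma$.

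Singletons give $\gamma=d$. For the other exponents we use the modules $A_{\mathfrak q}$ of Vogan and Zuckerman. Let $\mathfrak q$ be the sum of the nonnegative eigenspaces in $\mathfrak g$ of $\mathrm{ad}\,\Sigma_{12}$, or of $\mathrm{ad}(\Sigma_{12}+\Sigma_{34})$. The noncompact part $\mathfrak u\cap\mathfrak p$ of its nilradical is spanned by $Z^\pm$ in the first case, and by $Z^\pm$ and $A_3^\pm+iA_4^\pm$ in the second. We quote three facts. The module $A_{\mathfrak q}$ is irreducible and unitary \cite{VZ}. The highest weights of its $K$-types are sums of weights of $\mathfrak u\cap\mathfrak p$ \cite{VZ}. The support of $\mathrm{gr}A_{\mathfrak q}$ is $K_{\mathbb C}\cdot(\mathfrak u\cap\mathfrak p)$, up to the usual choice between $\mathfrak u$ and its opposite \cite{Kob}.

The second fact gives $|E|\le l+\tau_2\le2l$ on every $K$-type, so $n(L)$ is finite. The third gives $\gamma=d+1$ and $\gamma=2d-1$, respectively.
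\end{proof}

\subsection{Bilocal Field and Divergence Problem}

A field on Yang's space-time is an operator $\Phi$ on $\Hs$ \cite{T5}, and so is bilocal in Yukawa's sense. Let $T_\alpha$ be finitely many real linear combinations of the $\Sigma_{AB}$, for instance the $P_i$, and let $\kappa>0$. Consider the positive kinetic operator
\begin{equation}
\Omega^2\Phi=\kappa^2\Phi+\sum_\alpha[T_\alpha,[T_\alpha,\Phi]] \label{kin}
\end{equation}
on Hilbert--Schmidt operators. We take its Friedrichs extension from the span of the operators $|f\rangle\langle f'|$ with $f,f'\in V$. For a unit vector $\psi\in V$ put
\begin{equation}
F_r(L)=\sum_f\mathrm{Tr}\bigl(\Phi_f^\dagger\,\Omega^{-r}\Phi_f\bigr),\qquad \Phi_f=|f\rangle\langle\psi| ,
\end{equation}
where $f$ runs over an orthonormal basis of $B_L$. The sum does not depend on the basis.

For the free Hamiltonian $\mathrm{Tr}(\dot\Phi^\dagger\dot\Phi+\Phi^\dagger\Omega^2\Phi)$, the vacuum expectation value of $\langle\psi|\Phi^\dagger\Phi|\psi\rangle$ is $\frac12F_1(\infty)$. For the Euclidean action $\mathrm{Tr}\,\Phi^\dagger\Omega^2\Phi$ it is $F_2(\infty)$. This quantity is the planar one-loop tadpole of a quartic interaction.

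\begin{theorem}
In every irreducible representation of YST or MYST, and for every choice of $T_\alpha$, $\kappa$ and $\psi$, one has for large $L$
\begin{equation}
F_r(L)\ge c\,(L/\lambda)^{d-r}\quad(0<r<d),\qquad F_d(L)\ge c\,\log(L/\lambda),
\end{equation}
with $c>0$ independent of $L$. These orders are attained by singletons when the $T_\alpha$ are the $\Sigma_{uv}$, $u<v$.
\end{theorem}

\begin{proof}
Define $V_k$ as in section 3.4, starting from any irreducible $K$-submodule $V_0$. The adjoint action of each generator $\Sigma_{AB}$ of $K$ has eigenvalues $0,\pm1$. So its norm on $V_k$ is at most $k+\mathrm{const}$. The sum of the squares of all generators is $2C_K-C_G$, where $C_K$ is the sum over those of $K$ and the Casimir operator $C_G$ is a scalar. Hence $\|T_\alpha f\|\le C(1+k)$ for unit vectors $f\in V_k$.

Now $\|[T_\alpha,\Phi_f]\|_{\rm HS}\le\|T_\alpha f\|+\|T_\alpha\psi\|$. Jensen's inequality for the convex function $t^{-r/2}$ gives
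\[
\mathrm{Tr}(\Phi_f^\dagger\Omega^{-r}\Phi_f)\ge\bigl(\mathrm{Tr}\,\Phi_f^\dagger\Omega^2\Phi_f\bigr)^{-r/2}\ge c\,(1+k)^{-r}.
\]
Apply $Z^k$ to a highest weight vector of weight $(l_0,\tau)$ in $V_0$. By Lemma 2, $V_k$ contains a multiplet $(l_0+k,\tau)$. These multiplets are mutually orthogonal, and lie in $B_L$ for $k\le L/\lambda-l_0$. By \eqref{Weyl},
\[
F_r(L)\ge c\sum_{0\le k\le L/\lambda-l_0}(1+k)^{d-1-r},
\]
which is the claimed bound.

If the $T_\alpha$ are the $\Sigma_{uv}$, then $\Omega^2-\kappa^2$ is the Casimir operator of $\Spin(D)$ on $\Hs\otimes\overline{\Hs}$. Let $\psi$ have levels at most $l_1$, and let $f$ have level $l>l_1$. Then $\Phi_f$ has levels at least $l-l_1$, on which $\Omega\ge l-l_1$. A singleton has $O(l^{d-1})$ states of level $l$, and the matching upper bound follows.
\end{proof}

\section{Concluding Remarks}

(I) {\bf Holographic Relation}

The relation \eqref{KHR} cannot be the full count of states in a ball, in any fixed unitary representation. Keeping only finitely many multiplets does not help, since by Lemma 2 such a space cannot carry the Lorentz boosts. For $D=4$ the smallest possible asymptotic counts are
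\[
n(L)\sim\tfrac13(L/\lambda)^3,\qquad \tilde n(L)\sim\tfrac{\pi^2}{8}(L/\lambda)^4 .
\]
The area law does hold at fixed energy, and among irreducible representations it holds only for singletons. In the scalar singleton, Tanaka's multiplet $\rho_{[L/\lambda]}$ is exactly the highest energy shell that fits in the ball, so even the coefficient in \eqref{KHR} is recovered.

\medskip\noindent
(II) {\bf Yang's Quantized Space-Time and the Unified Cutoff}

Of the two algebras put forward in \cite{T1}, only MYST ties the two cutoffs together, and only in its singletons. There Lemma 1 and \eqref{single} give an exact identity of subspaces,
\begin{equation}
B_L=\Bigl\{\,|P_0|\le\frac1R\Bigl(\frac L\lambda+\frac{d-1}{2}\Bigr)\Bigr\}.
\end{equation}
With $\delta=\lambda/L$, this space has dimension asymptotic to $2m/(d!\,\delta^d)$. For $d=3$ this is the $\delta^{-3}$ behaviour of the boundary count of Susskind and Witten \cite{SW}.

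\medskip\noindent
(III) {\bf Divergence Problem}

A finite number of states in each ball does not make the field theory finite. By Theorem 5 the vacuum fluctuation grows at least as the $(d-1)$-th power of the cutoff, the power found for a local scalar field in $d$ space dimensions. The persistence of divergences on other noncommutative spaces was found in \cite{CDP}, and the role of long bilocal modes in loops was explained in \cite{St}. Theorem 5 shows that no choice of irreducible representation of Yang's algebra avoids them.

That theorem concerns the positive kinetic terms \eqref{kin}. It does not cover the indefinite, Lorentz-covariant action of \cite{T5}, or cancellations due to supersymmetry. Whether either of these gives a finite theory remains open.

\end{document}
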